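# The rigid body limit of the Painlevé problem in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid rod with one end on a rough surface can reach states at which its equations of motion have no solution, or several. These Painlevé paradoxes are usually resolved by making the contact compliant, but the limit of vanishing compliance has been justified only near particular events. We take this limit globally in 3D, for every initial condition and all positive values of the friction, inertia and damping. We prove that the compliant motions converge to a unique rigid motion, through any sequence of collisions, chatter, slip, stick and impact without collision, until the rod falls flat or reaches the indeterminate region or its boundary. Inside that region, uniqueness fails. The same holds with Stronge's energetic law of restitution. Away from sticking, the theory extends to any analytic mechanical system with one frictional contact.

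**AMS subject classifications.** 70F40, 70F35, 70E18, 74M20, 34E15

## 1. Introduction

Painlevé [17] found that rigid body mechanics and Coulomb friction do not always determine a motion. When a rod slips on a surface whose coefficient of friction $\mu$ exceeds a critical value $\mu_{\rm P}$, there are states with no admissible normal force (*inconsistency*) and states with more than one (*indeterminacy*). Lecornu [14] proposed that the rod leaves an inconsistent state by a jump in velocity, now called *impact without collision* (IWC). The subject is reviewed in [4].

In 2D, Génot and Brogliato [9] showed that a slipping rod can approach inconsistency only through one critical point. In 3D, following numerical work in [4], Cheesman, Hogan and Kristiansen [5] proved that an open set of slipping states reaches inconsistency in finite time. They left open the regularisation of the 3D problem.

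The standard regularisation gives the surface a large stiffness and damping. Hogan and Kristiansen [11] used it to obtain IWC in 2D, for a rod that starts in a paradox. The passage near the critical point was analysed in [13, 16]. In 3D, Cheesman, Hogan and Kristiansen [6] used blowup to study the passage from slipping into the inconsistent region, and found that it is governed by the first Painlevé equation.

These results are local, in that each describes one event. Afterwards the rod may bounce, *chatter* (make infinitely many impacts in finite time), stick, slip in a new direction and meet the paradox again. There is also the possibility of *reverse chatter*, where impacts accumulate backwards in time. Nordmark, Dankowicz and Champneys [15] showed that this causes non-uniqueness in frictional mechanisms.

The known global results concern rigid models. Stewart [19] and Paoli [18] proved existence for inelastic impacts by time-stepping, without uniqueness. Ballard [1] proved existence and uniqueness for analytic systems without friction. Ballard and Basseville [2] did so for a point mass with friction, which has no paradox.

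So the question behind the regularisation remains. Does the whole motion of the compliant rod have a rigid limit, and does the initial state determine it? Our answer is Theorem 7.1:

> *For every initial state, the compliant motions converge to a unique rigid motion, until the rod falls flat or its slipping tip is in sustained or grazing contact in the indeterminate region or on its boundary.*

Neither genericity nor smallness of any parameter is assumed. Below an explicit energy, the last alternative never occurs (Corollary 7.2). The exception is necessary (Proposition 7.3).

We give the equations in section 2. In section 3, we derive a closed system satisfied by every limit, using time plus normal impulse as the independent variable. This device combines the impact theory of Darboux [7] and Keller [12] with graph completion [3]; a related variable is used for inelastic impacts in [10].

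The main task is to prove uniqueness for the limit system. We treat impacts in section 4, slipping in section 5 and sticking in section 6. Sticking is the hardest case, because the direction of slip is undefined and reverse chatter must be excluded. Our use of analyticity to fix the sign of a force follows [1, 2]. Section 7 contains the global theorems.

## 2. The compliant Painlevé problem in 3D

### 2.1. Equations of motion

We use the scalings of [5]. The mass of the rod, gravity, and the distance from the tip $A$ to the centre of mass $S$ are all equal to 1. The moment of inertia is $1/\alpha$, so $\alpha=3$ for a uniform rod.

Let $k=(0,0,1)$ and let $e=(\xi,\zeta)\in\mathbb R^2\times\mathbb R$ be the unit vector from $A$ to $S$. Thus $\zeta=\sin\theta$ and $r:=|\xi|=\cos\theta$, where $\theta$ is the inclination of the rod. Put $\nu=\dot e$ and $\omega=|\nu|$. The tip has height $z$ and velocity $u=(v,w)\in\mathbb R^2\times\mathbb R$.

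With contact force $F$, the force and torque balances are $\dot u+\dot\nu=F-k$ and $e\times\dot\nu=-\alpha\, e\times F$. Hence $X=(z,e,u,\nu)$ satisfies

$$
\dot z=w,\quad \dot e=\nu,\quad \dot u=WF+\omega^2e-k,\quad \dot\nu=-\alpha(I-ee^{\mathsf T})F-\omega^2e, \tag{2.1}
$$

where $W=(1+\alpha)I-\alpha ee^{\mathsf T}$. The horizontal position follows by quadrature. Coulomb's law, including sticking, is

$$
F=Nf,\qquad f=(-\mu s,1),\qquad |s|\le1,\qquad s\cdot v=|v|. \tag{2.2}
$$

Writing $W_h=(1+\alpha)I-\alpha\xi\xi^{\mathsf T}$, we obtain

$$
\dot v=-N(\mu W_hs+\alpha\zeta\xi)+\omega^2\xi,\qquad \dot w=pN+b, \tag{2.3}
$$

where

$$
p=1+\alpha r^2+\alpha\mu\zeta\,\xi\cdot s,\qquad b=\omega^2\zeta-1. \tag{2.4}
$$

When $\eta:=|v|\ne0$, we have $s=v/\eta$ and $\xi\cdot s=\cos\theta\sin\varphi$, with $\varphi$ the relative slip angle of [5]. The inconsistent region is $p<0$, $b<0$. The indeterminate region is $p<0$, $b>0$. For $\zeta>0$, the inequality $p\le0$ requires

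$$
\mu\ge\mu_{\rm P}=\frac{2\sqrt{1+\alpha}}{\alpha},\qquad \theta\ge\theta_1=\arctan\frac{\mu\alpha-\sqrt{\mu^2\alpha^2-4(1+\alpha)}}2 .
$$

### 2.2. Compliance

Write $[x]_\pm=\max(\pm x,0)$. As in [11], we fix $\delta>0$ and take

$$
N=\begin{cases}\varepsilon^{-1}[\,y-\delta w\,]_+,& z<0,\\ 0,& z\ge0,\end{cases}\qquad y=\varepsilon^{-1}[z]_- . \tag{2.5}
$$

A *compliant solution* is an absolutely continuous solution of (2.1), (2.2) and (2.5). Local solutions exist by Filippov's theory [8]; convexifying (2.5) affects only the isolated times at which $z=0$ and $w<0$. We do not need their uniqueness.

The energy $\mathcal E=\frac12|u+\nu|^2+\frac1{2\alpha}\omega^2+z+\zeta$ satisfies

$$
\frac{d}{dt}\Big(\mathcal E+\frac{y^2}2\Big)=-\mu N\,s\cdot v+\Big(N-\frac y\varepsilon\Big)w\le0. \tag{2.6}
$$

So, for bounded initial data with $z\ge0$, solutions are global, and $X$ and $y$ are bounded uniformly in $t\geq 0$ and $\varepsilon\le1$. The vertical force balance then bounds the normal impulse:

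$$
P(t):=\int_0^tN\,dt=t+\big[w+\dot\zeta\big]_0^t\le t+C. \tag{2.7}
$$

## 3. The rigid body limit

The limit must remember how far the contact is compressed during an impact. We record this by
$$Y=\big[\,y-\delta[w]_+\big]_+ .$$
When $z<0$, we have $\varepsilon N=Y+\delta[w]_-$ and $\dot y=-w/\varepsilon$. Hence $Y\le\varepsilon N$ always and, almost everywhere,

$$
\dot Y=\frac{|w|N}{Y+\delta|w|}\ \text{ on }\{w<0\},\qquad \frac d{dt}\frac{Y^2}2=-wN-\delta Y\dot w\ \text{ on }\{w\ge0\}. \tag{3.1}
$$

These equations do not contain $\varepsilon$. We now take $\sigma=t+P$ as the independent variable and write $'=d/d\sigma$.

**Definition 3.1.** A *rigid motion* is a curve $\sigma\mapsto(t,P,X,Y)$, $\sigma\ge0$, with $t(0)=P(0)=0$ and $Y\ge0$, such that $t,P,X,Y^2$ are locally Lipschitz and the following hold almost everywhere.

- **(R1)** $t'\ge0$, $P'\ge0$, $t'+P'=1$, $z\ge0$, $zP'=0$ and $Yt'=0$.
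- **(R2)** For a measurable $s$ satisfying (2.2), we have $z'=wt'$, $e'=\nu t'$ and
$$u'=WfP'+(\omega^2e-k)t',\qquad \nu'=-\alpha(I-ee^{\mathsf T})fP'-\omega^2e\,t'.$$
- **(R3)** On $\{w\ge0\}$, $(Y^2/2)'=-wP'-\delta Yw'$. On $\{w<0\}$, $Y$ is locally Lipschitz and $Y'=|w|P'/(Y+\delta|w|)$.

Where $t'>0$, these are the classical rigid body equations with $N=P'/t'$. On an interval where $t$ is constant, (R2) gives the Darboux–Keller equations of an impact, and (R3) decides when the impact ends. The definition says nothing about the order of events or how they may accumulate.

**Proposition 3.2.** *Let $X^\varepsilon$ be compliant solutions with $z^\varepsilon(0)\ge0$ and $X^\varepsilon(0)\to X_0$. Every sequence $\varepsilon\to0$ has a subsequence along which $(t^\varepsilon,P^\varepsilon,X^\varepsilon,Y^\varepsilon)$ converges, locally uniformly in $\sigma$, to a rigid motion starting at $(X_0,0)$. The limit satisfies $\mathcal E\le\mathcal E(X_0)$ and $t\ge(\sigma-C)/2$.*

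*Proof.* Equations (3.1) combine to give

$$
(Y^2/2)'=-\chi P'-\delta Y([w]_+)', \tag{3.2}
$$

where $\chi=w$ for $w\ge0$ and $\chi=wY/(Y+\delta|w|)$ for $w<0$. The function $\chi(w,Y)$ is continuous.

Since $t'=1/(1+N)$ and $P'=N/(1+N)$, the functions $t,P,X,Y^2$ are bounded on compact intervals and Lipschitz in $\sigma$, uniformly in $\varepsilon$. Along a subsequence they converge locally uniformly, and their derivatives converge weak-$*$. We may assume that $sP'$ also converges weak-$*$, to a function $S$.

Equations (R2), (3.2) and the first equation of (3.1) are linear in the derivatives and in $sP'$, with continuous coefficients. So they pass to the limit, the last one on compact subsets of $\{w<0\}$. So do the relations $|sP'|\le P'$ and $v\cdot sP'=|v|P'$. Hence $S=sP'$ for some $s$ satisfying (2.2).

Finally, $z\ge-C\varepsilon$, $[z]_+P'=0$ and $Yt'\le\varepsilon$ give (R1). The last two bounds follow from (2.6) and (2.7). ∎

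**Remark 3.3.** The proof is unchanged if the friction law is also smoothed, provided that $|s|\le1$ and $s\cdot v\ge[\,|v|-\gamma_\varepsilon]_+$ with $\gamma_\varepsilon\to0$. An example is $s=v/\sqrt{|v|^2+\gamma_\varepsilon^2}$. No relation between $\gamma_\varepsilon$ and $\varepsilon$ is needed.

We call a state $(X,Y)$ *regular* if any two rigid motions starting there coincide for small $\sigma$. We call it a *contact state* if $z=w=Y=0$.

In sections 4–6, we study rigid motions for small $\sigma$. Constants $C$ are independent of $\sigma$, and $o(1)$ refers to $\sigma\to0$. Integrals $\int\cdot\,dt$ and $\int\cdot\,dP$ are over $[0,\sigma]$ unless stated otherwise.

## 4. Impacts and chatter

A *flight* is a component of $\{z>0\}$. An *impact* is a maximal interval of positive length on which $t$ is constant. During an impact, $z=0$, $P'=1$, $e$ is constant and

$$
v'=-\mu W_hs-\alpha\zeta\xi,\qquad w'=p. \tag{4.1}
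$$

Two solutions of (4.1) with the same $e$ satisfy $(s-\tilde s)\cdot(v-\tilde v)\ge0$. Therefore

$$
(v-\tilde v)\cdot W_h^{-1}(v-\tilde v)\ \text{ is non-increasing.} \tag{4.2}
$$

So, while $t$ is constant, the initial state determines $v$. Then $v'$ determines $s$, and $s$ determines $X$.

### 4.1. States away from contact

**Lemma 4.1.** *Every state that is not a contact state is regular. From a state with $z=Y=0<w$, the motion begins with a flight.*

*Proof.* If $z>0$, then $P'=0$ and $Y=0$ locally, and we have free flight.

Suppose that $z=Y=0<w$. At nearby points where $Y>0$, we have $P'=1$ and $(Y^2/2)'\le-w+CY<0$. So $Y$ remains zero. Then (R3) gives $wP'=0$, and again we have free flight.

If $z=0>w$, then $z'=wt'$ and $z\ge0$ force $t'=0$. So $X$ is determined. The equation for $Y$ has a right-hand side that is decreasing in $Y$, so $Y$ is determined too.

If $Y>0$, then again $t'=0$. By (R3), the variable $y:=Y+\delta[w]_+$ satisfies

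$$
y'=-\frac{w}{y-\delta w},\qquad y-\delta w=Y+\delta[w]_->0, \tag{4.3}
$$

which has a unique solution. ∎

For a motion that starts at a contact state, we have the following facts.

- **(F1)** Every point with $z=0$ and $w\ne0$ lies in an impact.
- **(F2)** An impact begins with $Y=0$ and $w\le0$. If it begins with $w<0$, it begins at the end of a flight.
- **(F3)** A flight begins with $w\ge0$.

Indeed, $z'=wt'$ and $z\ge0$ show that $t$ is constant just after a point with $z=0>w$, and just before a point with $z=0<w$. It is also constant near a point with $Y>0$. This gives (F1), (F3) and the first part of (F2). If an impact begins with $w<0$, then $t$ is strictly smaller at earlier points, and integrating $z'=wt'$ backwards gives $z>0$ just before the impact.

### 4.2. The rebound velocity

With friction, the tip can leave the surface faster than it arrived. We show that this does not happen when $w$ is nearly a concave function of the impulse.

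**Lemma 4.2.** *For each $R\ge1$ there are $\lambda<1$, $\gamma>0$ and $C$, depending only on $R$ and $\delta$, with the following property. Let $\rho\in[0,\ell]$ be the impulse measured from the beginning of an impact, with $Y(0)=0$, $w(0)=-a\le0$ and $|p|\le R$. Suppose that*

$$
|w-\tilde w|\le D+\gamma\rho\quad\text{on }[0,\ell], \tag{4.4}
$$

*where $\tilde w$ is concave, $\tilde w(0)=-a$ and $\tilde w'\ge1/R$. Then $-a-D\le w\le\lambda a+CD$ on $[0,\ell]$.*

*Proof.* Take $\gamma\le1/(2R)$. The lower bound is then immediate.

By Lemma 4.1, $Y=0<w$ can occur only at the end of the impact. So (4.3) holds at interior points where $(Y,w)\neq(0,0)$, and $y=0$ at the other interior points and at $\rho=0$. Multiplying (4.3) by $y$ and integrating over the components of this set gives

$$
\frac{y(\rho)^2}2+\int_0^\rho w\,d\rho+L(\rho)=0,\qquad L(\rho)=\int_0^\rho\frac{\delta w^2}{y-\delta w}\,d\rho\ge0. \tag{4.5}
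$$

Here the integrand of $L$ is zero where $w=0$. By concavity and (4.4),
$$\tfrac12\rho\,(\tilde w(\rho)-a)\le\int_0^\rho\tilde w\,d\rho\le-L+D\rho+\tfrac12\gamma\rho^2 .$$
Since $\tilde w(\rho)\ge-a+\rho/R$, it follows that $\rho\le4R(a+D)$, and then that

$$
w(\rho)\le a+3D+8R\gamma(a+D)-2L/\rho. \tag{4.6}
$$

If $D\ge a$, this gives $w\le12D$. So suppose that $D<a$ and $w(\rho)\ge a/2$. Then $\rho\le8Ra$ and $w\ge-2a$, so (4.5) gives $y^2\le32Ra^2$ on $[0,\rho]$. Also $w\ge a/4$ on an interval of length $a/(4R)$ ending at $\rho$. There the integrand of $L$ is at least $\delta w^2/y$.

Hence $2L/\rho\ge\kappa_1a$, with $\kappa_1=\kappa_1(R,\delta)>0$. Choosing also $\gamma\le\kappa_1/(16R)$, we obtain the result from (4.6) with $\lambda=\max(\frac12,1-\frac12\kappa_1)$. ∎

### 4.3. Sequences of impacts

**Lemma 4.3.** *Let a rigid motion start at a contact state. Suppose that there are $R$ and a non-decreasing function $D(\sigma)$ such that, for small $\sigma$, the part in $[0,\sigma]$ of every impact satisfies the hypotheses of Lemma 4.2 with $D=D(\sigma)$. Put $B=\int[b]_-\,dt$. Then the following hold for small $\sigma$.*

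1. *$|w|\le C(B+D)$ at every point of $[0,\sigma]$ where $z=0$.*
2. *If $b(0)<0$, then $|w|\le CD$ on $[0,\sigma]$.*
3. *If $D\equiv0$ and $b=-\beta t^j(1+o(1))$ with $\beta>0$ and $j\ge0$, then $z=w=Y=0$ on $[0,\sigma]$.*

*Proof.* In flight, $w'=b$. So by (F2) and (F3), every impact begins with $a\le B$. Part 1 follows from (F1) and Lemma 4.2.

We prove parts 2 and 3 together, with $j=0$ in part 2. Let
$$A=\sup\{w/t^{j/2}\},$$
taken over the points of $[0,\sigma]$ with $z=0<w$, and let $A=0$ if there are none. Then $A$ is finite; in part 3 this follows from $|w|\le Ct^{j+1}$, which is part 1.

In flight $b<0$, so a flight begins at some time $t_1$ with velocity $w_1>0$. Suppose that it reaches its greatest height $h$ and has velocity $w_2<0$ at a later time $t_2$. Using $d(w^2/2)=b\,dz$ on the way up and on the way down, we find
$$w_1^2\ge2\beta t_1^jh\,(1-o(1)),\qquad w_2^2\le2\beta t_2^jh\,(1+o(1)).$$
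Hence $|w_2|\le(1+o(1))At_2^{j/2}$. Time is constant during an impact, so (F1), (F2) and Lemma 4.2 give
$$A\le\lambda(1+o(1))A+CD.$$
Thus $A\le CD$. The same estimates now bound $|w|$ in all flights and impacts, which proves part 2. In part 3 we obtain $w\equiv0$, and then $z\equiv0$ and $Y\equiv0$ by (R2) and (R3). ∎

## 5. Slipping dynamics

### 5.1. Outside the paradox

Let $b_f(t)$ be the value of $b$ along the free solution ($F=0$) of (2.1) that starts at $X(0)$. It is analytic in $t$.

**Lemma 5.1.** *Let a rigid motion start at a contact state, and suppose that $p\to p_*>0$ as $\sigma\downarrow0$.*

1. *If $b_f\ge0$ for small $t>0$, then $P\equiv0$ for small $\sigma$.*
2. *Otherwise $b_f=-\beta t^j(1+O(t))$ with $\beta>0$. Then, for small $\sigma$, we have $z=w=Y=0$ and $P'=Nt'$, where $N=-b/p=O(t^j)$.*

*In particular, every contact state with $v\ne0$ and $p>0$ is regular.*

*Proof.* Lemma 4.3 applies with $D=0$ and $\tilde w=-a+p_*\rho$. Let $\sigma^*$ be the last point of $[0,\sigma]$ with $z=0$, so that $P(\sigma)=P(\sigma^*)$. Integrating $w'=pP'+bt'$ up to $\sigma^*$ and using Lemma 4.3(1), we find
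$$\tfrac12p_*P\le w(\sigma^*)+B\le CB.$$
By (R2) and Gronwall's inequality, $|b-b_f(t)|\le CP$. Hence $B\le\int[b_f]_-\,dt+CtP$, and so
$$P\le C\int[b_f]_-\,dt .$$
This proves part 1. In the other case, $P=O(t^{j+1})$ and $b=-\beta t^j(1+O(t))$, so Lemma 4.3(3) proves part 2.

If $v(0)\neq0$, then either alternative is a smooth differential equation. The initial state decides which one applies. ∎

### 5.2. The inconsistent region and its boundary

For $v\ne0$, the function $p$ is smooth in $X$. From (2.3),
$$s'=-\frac{\alpha(e\cdot f)}\eta(I-ss^{\mathsf T})\xi\,P'+O(t').$$
Since $\alpha\zeta\,e\cdot f=1+\alpha-p$, we obtain

$$
p'=-cP'+O(t'),\qquad c=\frac{\alpha\mu(1+\alpha-p)\cos^2\theta\cos^2\varphi}{\eta}. \tag{5.1}
$$

So an impulse cannot increase $p$ near $\{p\le0\}$. On $p=0$, the coefficient $c$ is the one that causes entry into the inconsistent region in [5].

**Lemma 5.2.** *Every contact state with $v\neq0$, $p\le0$ and $b<0$ is regular, and the motion begins with an impact.*

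*Proof.* By (5.1), $p\le Ct$ for small $\sigma$. Therefore
$$w=\int p\,dP+\int b\,dt\le Ct\sigma+\tfrac12b(0)t\le\tfrac14b(0)t,$$
and so $z=\int w\,dt\le\frac18b(0)t^2$. As $z\ge0$ and $b(0)<0$, we must have $t\equiv0$.

Thus $X$ is determined, and $w$ is non-increasing. By (R3), $Y=0$ for as long as $w=0$. Once $w<0$, the distance between two solutions $Y$ is non-increasing. So $Y$ is determined. ∎

This is IWC. The lemma includes the boundary $p=0$, where the classical normal force $-b/p$ is infinite, whether or not $c$ vanishes there.

## 6. Sticking dynamics

**Proposition 6.1.** *Every contact state with $v=0$ and $\zeta>0$ is regular. The motion begins with stick, with slip in a direction for which $p>0$, or with a flight. In particular, reverse chatter does not occur.*

The proof occupies this section. First note that a motion with $u\equiv0$ is unique. Indeed, (R2) then gives $fP'=W^{-1}(k-\omega^2e)t'$. So $t'>0$, $Y=0$, and $e$ is the solution $\bar e(t)$ of the spherical pendulum equation

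$$
\ddot{\bar e}=-|\dot{\bar e}|^2\bar e-\frac\alpha{1+\alpha}(I-\bar e\bar e^{\mathsf T})k,\qquad (\bar e,\dot{\bar e})(0)=(e,\nu)(0). \tag{6.1}
$$

We assume $\xi(0)\neq0$ until subsection 6.6. Let $(v_1,v_2)$ and $(s_1,s_2)$ be components along $\hat\xi=\xi/r$ and perpendicular to it. Put
$$m_1=1+\alpha\zeta^2,\qquad m_3=1+\alpha r^2,\qquad g=\alpha\zeta r>0,$$
so that $m_1m_3-g^2=1+\alpha$. Then (R2) gives

$$
\begin{aligned}
v_1'&=-(\mu m_1s_1+g)P'+\omega^2r\,t'+O(|v|t'),\\
v_2'&=-(1+\alpha)\mu s_2P'+O(|v|t'),\\
w'&=(m_3+\mu gs_1)P'+bt'.
\end{aligned} \tag{6.2}
$$

The error terms come from the rotation of $\hat\xi$. Three values of $p=m_3+\mu gs_1$ will be important:
$$p_\pm=m_3\pm\mu g,\qquad p_0=m_3-\frac{g^2}{m_1}=\frac{1+\alpha}{m_1}\ge1 .$$
They satisfy $p_+>p_0$, $p_+>p_-$ and $p_0-p_-=g(\mu m_1-g)/m_1$. We distinguish two cases, according to the initial state.

- **Case A:** $\mu m_1>g$. Only the sign $+$ is called *allowed*.
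- **Case B:** $\mu m_1\le g$. Then $p_-(0)\ge1$, and both signs are called *allowed*.

In subsections 6.1–6.4, we prove that for small $\sigma>0$ either $u\equiv0$, or

$$
t>0\quad\text{and}\quad v=\pm c_0t^j\big(\hat\xi(0)+o(1)\big), \tag{6.3}
$$

with an allowed sign, $c_0>0$ and $j\ge1$. The alternative, the sign, $c_0$ and $j$ will depend only on the initial state. Errors are measured by
$$V(\sigma)=\max_{[0,\sigma]}|u|,\qquad \Lambda=tV .$$

### 6.1. The direction of slip

Integrating the equation for $|v_2|$ gives

$$
|v_2|+\int_{\{v\ne0\}}|s_2|\,dP\le C\Lambda. \tag{6.4}
$$

Where $v\neq0$, we have $1-|s_1|\le|s_2|$. So on $\{v_1<0\}$,
$$v_1'\ge(\mu m_1-g)P'-C|s_2|P'-CVt' .$$
Integrating over this set and using (6.4), we find

$$
[v_1]_-+\int_{\{v_1<0\}}dP\le C\Lambda\qquad\text{in case A.} \tag{6.5}
$$

Slip in a paradoxical direction is therefore possible, but it is of higher order.

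### 6.2. Concavity of impacts

We claim that Lemma 4.3 applies with $D=C\Lambda$.

Consider an impact that begins with $u=(v_1,v_2,-a)$. We compare it with the solution of (4.1) that has the same $e$ and begins at $(\tilde v_1,0,-a)$. Here $\tilde v_1=[v_1]_+$ in case A and $\tilde v_1=v_1$ in case B. By (6.4), (6.5) and (4.2), we have $|v-\tilde v|\le C\Lambda$ throughout. For both solutions, (6.2) gives
$$\big(w+gv_1/m_1\big)'=p_0 .$$
Hence $|w-\tilde w|\le C\Lambda$.

The comparison solution is explicit. It has $\tilde v_2\equiv0$, and $\tilde v_1$ never becomes positive after being non-positive. The slope of $\tilde w$ is $p_+$ while $\tilde v_1>0$, and $p_-$ while $\tilde v_1<0$. It is $p_0$ while $\tilde v_1$ stays at zero, which happens precisely when $\mu m_1\ge g$.

In case A, the only possible change of slope is from $p_+$ to $p_0$, so $\tilde w$ is concave.

In case B, the slope $p_0$ can occur only when $\mu m_1\ge g$ at the impact, and then $p_0-p_-=o(1)$. Replacing $p_0$ by $p_-$ makes $\tilde w$ concave and changes it by $o(1)\rho$, which (4.4) permits.

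All these slopes are at least $\frac12$ for small $\sigma$. This proves the claim.

### 6.3. The case $b(0)\ge0$

Here $\omega(0)>0$ and $B=o(t)$. We first bound $p$ from below.

In case B, $p\ge p_-\ge\frac12$. In case A, $p\ge m_3\ge1$ where $v\ne0$ and $v_1\ge0$. Almost everywhere on $\{v=0\}$ we have $v_1'=0$, so $(\mu m_1s_1+g)P'\ge0$ and hence $pP'\ge p_0P'$. The remaining set $\{v_1<0\}$ is controlled by (6.5).

With $\sigma^*$ as in Lemma 5.1, Lemma 4.3(1) now gives
$$\tfrac12P\le w(\sigma^*)+B+C\Lambda\le C(B+\Lambda)=o(t).$$
Thus $t>0$ for $\sigma>0$, and $v=\omega(0)^2\xi(0)\,t+o(t)$. This is (6.3), with the sign $+$ and $j=1$.

### 6.4. The case $b(0)<0$

Now Lemma 4.3(2) gives

$$
|w|\le C\Lambda. \tag{6.6}
$$

To find $v_1$, we eliminate the unknown impulse. Put $h_\pm=\pm p_\pm v_1+(\mu m_1\pm g)w$. From (6.2) and $m_1m_3-g^2=1+\alpha$, we obtain

$$
h_\pm'=\mu(1+\alpha)(1\mp s_1)P'+G_\pm t'+O(Vt'), \tag{6.7}
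$$

where $G_\pm(e,\nu)=\pm p_\pm\omega^2r+(\mu m_1\pm g)b$.

Next we compare $(e,\nu)$ with the pendulum. The vector
$$J=\nu+\frac\alpha{1+\alpha}(I-ee^{\mathsf T})u$$
represents the angular momentum about the tip, and its derivative does not contain the contact force:
$$e'=(J+O(V))t',\qquad J'=\Big(-|J|^2e-\frac\alpha{1+\alpha}(I-ee^{\mathsf T})k+O(V)\Big)t' .$$
By (6.1) and Gronwall's inequality, $(e,\nu)=(\bar e,\dot{\bar e})(t)+O(V)$. So in (6.7) we may replace $G_\pm$ by the analytic function $\bar G_\pm(t)=G_\pm(\bar e,\dot{\bar e})$. Let $\Gamma_\pm=\int[\bar G_\pm]_+\,dt$.

Take an allowed sign, so that $p_\pm\ge\frac12$. The first term in (6.7) is non-negative. Integrating from $0$ and using (6.6) therefore gives the lower bound in

$$
\int\bar G_\pm\,dt-C\Lambda\le\pm p_\pm v_1\le\Gamma_\pm+C\Lambda. \tag{6.8}
$$

For the upper bound, suppose that $\pm v_1(\sigma)>0$, and integrate (6.7) from the last zero of $v_1$. At that zero $|h_\pm|\le C\Lambda$ by (6.6). After it, $1\mp s_1\le|s_2|$, so (6.4) bounds the integral of the first term.

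Let $\Gamma$ be the sum of $\Gamma_\pm$ over the allowed signs. By (6.4), (6.5), (6.6) and (6.8), we have $V\le C\Gamma+CtV$. Hence $V\le C\Gamma$.

If $\Gamma$ vanishes for small $t$, then $u\equiv0$. Otherwise, by analyticity, there is an allowed sign with $\bar G_\pm>0$ and $\Gamma_\pm\ge\Gamma/2$ for small $t>0$. Then $\Lambda\le Ct\Gamma_\pm$, and (6.8) and (6.4) give
$$\pm p_\pm v_1=\Gamma_\pm(1+O(t)),\qquad v_2=O(t\Gamma_\pm).$$
Moreover $t>0$ for $\sigma>0$. If not, then $u\equiv0$ on an interval with $P'=1$, whereas $u'=Wf\ne0$ there. Since $\Gamma_\pm$ is analytic for small $t\geq0$, we have (6.3).

### 6.5. Uniqueness of slip

Suppose that (6.3) holds. Then $p\to p_\pm(0)>0$, and Lemma 5.1 applies. If it gives a flight, the motion is unique. Otherwise the rod slips with $N=-b/p$, and $b(0)\le0$.

Let $\phi$ be the angle from $\pm\hat\xi$ to $v$, so that $\phi\to0$ as $t\to0$. Put $x=(e,\nu)$, and let $\Psi(x)$ be the angular velocity of $\hat\xi$. Writing (2.3) as $\dot v=-(1+\alpha)\mu Ns+(\omega^2-\alpha e\cdot F)\xi$, we find

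$$
\dot\eta=-(1+\alpha)\mu N+\kappa\cos\phi,\qquad \dot\phi=-\frac{\kappa\sin\phi}\eta-\Psi, \tag{6.9}
$$

where $\kappa=\pm r(\omega^2-\alpha e\cdot F)$. Here $N$, $\kappa$ and $\dot x$ are smooth functions of $(\phi,x)$ alone.

The initial value $\kappa_0$ of $\kappa$ is positive. If $b(0)<0$, this follows from the first equation of (6.9), since $\dot\eta(0)\ge0$ and $N(0)>0$. If $b(0)=0$, the sign is $+$ and $\kappa_0=r\omega^2$.

Hence $\frac d{dt}|\phi|\le-\kappa_0|\phi|/(2\eta)+C$. As $\phi(0)=0$ and $\eta\sim c_0t^j$, we obtain
$$|\phi(t)|\le C\max_{[0,t]}\eta\le C\eta(t).$$

Now let $\Delta$ denote the difference between two such motions at the same time $t$. Both have $\eta\sim c_0t^j$ and $\phi=O(\eta)$. Also $\partial_\phi(\kappa\sin\phi)\ge\kappa_0/2$ near the initial point. Subtracting the two equations for $\phi$, we find
$$\eta\,\frac d{dt}|\Delta\phi|\le-\frac{\kappa_0}2|\Delta\phi|+C\big(|\Delta\eta|+|\Delta x|\big).$$
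So, with maxima over $[0,t]$,
$$\max|\Delta\phi|\le C\max\big(|\Delta\eta|+|\Delta x|\big)\le Ct\max\big(|\Delta\phi|+|\Delta x|\big),$$
where the second inequality comes from the equations for $\eta$ and $x$. For small $t$, all the differences vanish.

### 6.6. The vertical rod

If $\xi(0)=0$, then $p\to1$ and Lemma 5.1 applies directly. We need only consider its second alternative.

If $b(0)<0$, then $N$ is bounded below, and (2.3) gives
$$\tfrac12\tfrac d{dt}|v|^2\le-\mu N|v|+C|\xi||v|\le0 .$$
So $u\equiv0$.

If $b(0)=0$, then $\omega(0)=1$ and $b_f=\cos t-1$. Hence $b$ and $N$ are $O(t^2)$, and $v=\frac12\dot\xi(0)t^2+O(t^3)$ with $|\dot\xi(0)|=1$. For two such motions, $|\Delta s|\le C|\Delta v|/t^2$. But $s$ enters (2.1) only through $F=-bf/p$, whose derivative with respect to $s$ is $O(t^2)$. So Gronwall's inequality gives uniqueness.

This completes the proof of Proposition 6.1. ∎

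## 7. The global picture

### 7.1. Convergence to a unique rigid motion

Two sets of contact states remain:
$$\mathcal I=\{\zeta>0,\ v\ne0,\ p\le0\le b\},\qquad \mathcal F=\{\zeta\le0\}.$$
The set $\mathcal I$ is the indeterminate region together with its boundary, which includes the Génot–Brogliato manifold $p=b=0$. It has codimension two in the space of variables $X$. In $\mathcal F$, the centre of mass has reached the surface, so the rod has fallen and the one-contact model no longer applies.

**Theorem 7.1.** *Let $\alpha,\mu,\delta>0$, and let $X_0$ be any state with $z\ge0$.*

1. *There is a rigid motion starting at $(X_0,0)$ and defined for all $t\ge0$.*
2. *Either this motion never meets $\mathcal I\cup\mathcal F$, in which case put $\sigma_*=\infty$, or it does so at a first point $\sigma_*$. Every rigid motion from the same state coincides with it up to $\sigma_*$.*
3. *Let $X^\varepsilon$ be any compliant solutions with $z^\varepsilon(0)\ge0$ and $X^\varepsilon(0)\to X_0$. As $\varepsilon\to0$, the whole family $(t^\varepsilon,P^\varepsilon,X^\varepsilon,Y^\varepsilon)$ converges to this motion, uniformly on bounded subsets of $[0,\sigma_*]$.*

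*In particular, for $0\le t<t(\sigma_*)$, the positions converge locally uniformly in $t$, and the velocities converge at every time at which there is no impact.*

*Proof.* Part 1 is Proposition 3.2.

Let $\sigma_*$ be the infimum of the points at which the motion is in $\mathcal I\cup\mathcal F$. If it is finite and not attained, then the state at $\sigma_*$ is a limit of states in $\mathcal I$, with $v=0$, $\zeta>0$ and $b\ge0$. By subsections 6.3 and 6.6, we then have $p>0$ and $\zeta>0$ just after $\sigma_*$, a contradiction.

By Lemmas 4.1, 5.1 and 5.2 and Proposition 6.1, every state outside $\mathcal I\cup\mathcal F$ is regular. So no other rigid motion can separate from the given one before $\sigma_*$. This proves part 2. Part 3 follows, because all the subsequential limits in Proposition 3.2 agree up to $\sigma_*$.

Finally, let $t_\varepsilon\to t_0<t(\sigma_*)$. The values of $\sigma$ that correspond to $t_\varepsilon$ accumulate only on the set $\{\sigma:t(\sigma)=t_0\}$. The position is constant on this set, and the set is a single point unless there is an impact at $t_0$. ∎

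**Corollary 7.2.** *Suppose that $\mu<\mu_{\rm P}$, or that $\mu\ge\mu_{\rm P}$ and*
$$\mathcal E(X_0)\le\sin\theta_1+\frac1{2\alpha}.$$
*Then the motion never meets $\mathcal I$. So the rigid limit exists and is unique for as long as the centre of mass is above the surface.*

*Proof.* The set $\mathcal I$ is empty for $\mu<\mu_{\rm P}$. Otherwise, on $\mathcal I$ we have $\sin\theta_1\le\zeta<1$ and $\omega^2\ge1/\zeta>1$. Hence $\mathcal E>\sin\theta_1+1/(2\alpha)$ there. But $\mathcal E\le\mathcal E(X_0)$ by Proposition 3.2. ∎

For $\mu>\mu_{\rm P}$, this range of energies contains an open set of slipping states that run into inconsistency. Take $\theta$ slightly above $\theta_1$, with $\eta$ and $\omega$ small, $\cos\varphi\ne0$, and $p>0$ sufficiently small. Then (5.1) gives $\dot p=cb/p+O(1)$, so $p$ reaches zero while $b<0$.

The set $\mathcal I$ cannot be removed from Theorem 7.1.

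**Proposition 7.3.** *Let $(X_0,0)\in\mathcal I$, with $b>0$ or $\dot\theta>0$. There are two sequences of compliant solutions, with $\varepsilon\to0$ and initial states tending to $X_0$, whose limits begin with a flight and with an impact respectively.*

*Proof.* Since $\dot b_f=\omega^2\dot\zeta$, we have $b_f>0$ for small $t>0$. So free flight from $X_0$ is a compliant solution for every $\varepsilon$, on a fixed time interval.

Now replace $w=0$ in $X_0$ by $w=-1/n$. The rigid motion then begins with an impact. By (5.1), we have $p\le0$ and $w<0$ for as long as $v\ne0$. So the impact contains an interval $[0,\sigma_0]$ independent of $n$. By Theorem 7.1, we can choose $\varepsilon_n\to0$ with $t^{\varepsilon_n}(\sigma_0)\le1/n$. A subsequence converges to a rigid motion from $X_0$ with $t=0$ on $[0,\sigma_0]$. ∎

### 7.2. Energetic restitution

Many rigid models end an impact by Stronge's law [20]: the work recovered from the normal force is a fixed fraction $e_*^2$ of the work absorbed. This corresponds to replacing (R3) by

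$$
(Y^2/2)'=\big([w]_--e_*^{-2}[w]_+\big)P',\qquad 0<e_*<1. \tag{7.1}
$$

A compliant version of this law is

$$
N=\varepsilon^{-1}y^nd,\qquad \frac{Y^2}2=\frac{y^{n+1}}{n+1},\qquad n\ge1, \tag{7.2}
$$

where $d=1$ for $w<0$, $d=e_*^2$ for $w>0$, and $d\in[e_*^2,1]$ for $w=0$. The Hertz exponent is $n=\frac32$.

**Theorem 7.4.** *Theorem 7.1, Corollary 7.2 and Proposition 7.3 hold with (7.1) in place of (R3) and (7.2) in place of (2.5). The rigid motion does not depend on $n$.*

*Proof.* Compliant solutions satisfy (7.1) exactly. So $\mathcal E+Y^2/2$ is non-increasing, and (2.7) holds. Also $y^nt'\le\varepsilon/e_*^2$. Proposition 3.2 follows as before.

In sections 4–6, we used (R3) for three purposes. The first was to determine $Y$ from $w$ and $P$, which is now a quadrature. The second was to show that $Y=0<w$ forces $P'=0$, which is immediate from (7.1) and $Y\ge0$.

The third was (4.5). This now holds with $Y$ in place of $y$ and with $L=(e_*^{-2}-1)\int_0^\rho[w]_+\,d\rho$. If $w\ge a/4$ on an interval of length $a/(4R)$, then $L$ is again at least a fixed multiple of $a^2$. So Lemma 4.2 holds, with constants depending on $R$ and $e_*$. ∎

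### 7.3. General mechanical systems

Consider any system with one frictional contact, given in local coordinates by

$$
M(q)\ddot q=Q(q,\dot q)+H(q)^{\mathsf T}F,\qquad u=(v,w)=H(q)\dot q,\qquad w=\frac d{dt}z(q). \tag{7.3}
$$

We assume that the data are analytic, $M$ is symmetric positive definite and $H$ has rank 3. Then $\dot u=WF+a_0(q,\dot q)$, with $W=HM^{-1}H^{\mathsf T}$ positive definite. Put $p=k\cdot Wf$ and $b=k\cdot a_0$. For $v\neq0$, define $c$ by $p'=-cP'+O(t')$. Rigid motions are defined as before, with (7.3) used in (R2).

**Theorem 7.5.** *Use either contact law, (2.5) or (7.2). Consider compliant solutions of (7.3) with convergent initial states and $z^\varepsilon(0)\ge0$. Suppose that, on each bounded time interval, $(q,\dot q)$ stays in a compact set independent of $\varepsilon$.*

1. *Every sequence $\varepsilon\to0$ has a subsequence that converges to a rigid motion defined for all $t\ge0$.*
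2. *Every state is regular, except possibly the contact states with $v=0$, with $p\le0\le b$, or with $p=0$ and $c\le0$.*
3. *If a limit passes only through regular states for $\sigma<\sigma_1$, then the whole family converges to it on $[0,\sigma_1]$.*

*Proof.* On bounded time intervals, the identity $\frac d{dt}(k\cdot W^{-1}u)=N+O(1)$ bounds $P$. The kinetic energy plus the elastic energy of the contact has a derivative that is bounded above, as in (2.6). This bounds $y$. So the proof of Proposition 3.2 gives part 1.

Section 4 and Lemma 5.1 use only (R1), the law for $Y$, the equations $z'=wt'$ and $w'=pP'+bt'$, the contraction (4.2) and the analyticity of $b_f$. All of these hold for (7.3), with $W_h$ the tangential block of $W$.

Lemma 5.2 uses, in addition, only the bound $p\le Ct$. This holds if $p(0)<0$, or if $p(0)=0$ and $c(0)>0$. Part 2 follows, and part 3 is proved as in Theorem 7.1. ∎

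## 8. Conclusion

We have studied the limit of vanishing compliance for a rod on a rough horizontal plane in 3D. Every limit solves the rigid system (R1)–(R3), and this system has a solution for all time from every initial state.

The two Painlevé paradoxes play different roles. Inconsistency never prevents the motion from continuing uniquely, wherever and however often it is met. Nor do chatter, sticking or the transitions between them. Indeterminacy does destroy uniqueness (Proposition 7.3), and until the rod falls it is the only thing that can (Theorem 7.1).

Three matters are not settled here. First, above the energy in Corollary 7.2, we expect that almost every initial state avoids $\mathcal I$, but we have not proved this. The difficulty is that sticking and chatter reduce the dimension of the set of motions. Second, our argument gives no rate of convergence; the fine structure of individual events is the subject of [6, 11, 13, 16]. Third, Proposition 6.1 uses the geometry of the rod, whose free tip acceleration has horizontal part $\omega^2\xi$. For general mechanisms reverse chatter does occur [15], so some exclusion of states with $v=0$ is needed in Theorem 7.5. A description of the regular sticking states of a general body in 3D remains open.
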